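# The Cramér–Rao bound for phase synchronization with outliers is attained on every graph, far below the eigenvector threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Synchronization of planar rotations asks for $N$ phases, given noisy measurements of some of their differences. Boumal, Singer, Absil and Blondel computed its Cramér–Rao bound (CRB) and gave numerical evidence that the bound can be reached even when most measurements are outliers. We prove that it can, on every measurement graph. Suppose each measurement has Langevin noise of concentration $\kappa\ge1$ with probability $p$, and is uniform otherwise. If the largest CRB is $o(1/(\kappa\log 2\kappa))$, then the minimax risk at every node is $(1+o(1))$ times its CRB. This holds uniformly in $p$, $\kappa$ and the graph, with no assumption on size, geometry or spectral gap, and the condition cannot be weakened in general. On the complete graph it allows inlier fractions $p\gg(\log N)/N$, whereas the eigenvector method needs $p\gtrsim N^{-1/2}$. The main tool is a sharp lower bound on the free energy of a twisted spin system with narrowly peaked interactions. We do not treat rotations in dimension three or more.

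**Keywords:** synchronization, outliers, minimax risk, Cramér–Rao bound, effective resistance, Ginibre's inequality.

## 1 Introduction

In phase synchronization, each node of a graph carries an unknown rotation of the plane, and each edge reports a noisy version of the relative rotation of its endpoints. Some nodes, the anchors, may be known. In applications such as the alignment of cryo-EM images, most reports are outliers, and one does not know which.

Boumal, Singer, Absil and Blondel [2] bounded the variance of unbiased estimators from below by effective resistances in the measurement graph. Their bound comes from a local analysis, so it does not see two global difficulties. The inliers must be told apart from the outliers, and the phases must be unwrapped around all cycles. On a large graph both tasks fail somewhere. The bound can only be attained if these failures do not spread.

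### 1.1 Previous work

Singer [16] showed that, on the complete graph, the eigenvector method beats a random guess once $p>N^{-1/2}$. Perry et al. [14] use several harmonics of the measurements in a message passing algorithm. Gao and Zhang [9] determined the exact minimax risk under additive Gaussian noise on Erdős–Rényi graphs, and Zhang [17] showed that the spectral method attains it. The evidence of attainability in [2] comes from simulations on a complete graph.

Abbe et al. [1] proved that synchronization is possible at small fixed noise on $\mathbb Z^d$, $d\ge3$. Garban and Spencer [10] deduced long-range order for spin systems from their argument. Burioni, Cassi and Vezzani [3] relate magnetization to transience on average. Disertori and Mihailescu [5] bound XY correlations by resistances, with an error that grows with the number of edges. For percolation, Easo, Severo and Tassion [6] showed that bounded resistance to infinity alone gives a phase transition.

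We borrow several ideas. Lemma 4.1 uses Ginibre's duplicate variables [11] and the proof that Sinkhorn divergences are nonnegative [8]. It is an entropic relative of an inequality of Regev and Stephens-Davidowitz [15]. Lemma 4.2 is a low-entropy decomposition in the spirit of Eldan [7]. Alternating doubling and conditioning recalls the method of Gowers, Green, Manners and Tao [12]. Dario and Garban [4] also exploit disorder that is weighted by a partition function, as we do in Section 5.

### 1.2 Contributions and outline

Let $\mathcal L$ be the information-weighted Laplacian of [2], and let $\mathcal L_A$ be its version with the anchored rows and columns set to zero. Section 2 states the main result: an unbiased estimator achieves

$$\mathbb E\,\mathrm{dist}^2(R_x,\hat R_x)\le(1+o(1))\,(\mathcal L_A^\dagger)_{xx}\quad\text{for all }x,\qquad\text{provided}\quad \kappa\log(2\kappa)\max_y(\mathcal L_A^\dagger)_{yy}\to0 .$$

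No estimator, biased or not, does asymptotically better in the worst case. Without anchors, the same holds for each relative rotation, with the bound $(e_x-e_y)^\top\mathcal L^\dagger(e_x-e_y)$.

Section 3 states the free energy inequality behind this result, and Section 4 proves it. Section 5 constructs the estimators. Section 6 discusses sharpness and consequences.

**Notation.** Integrals on the circle use the normalized measure. $V_\gamma(z)=e^{\gamma\cos z}/I_0(\gamma)$ is the von Mises density. $H$ is Shannon entropy. Edges are oriented arbitrarily, and $(\nabla\theta)_e=\theta_{e^+}-\theta_{e^-}$.

## 2 Synchronization of planar rotations

Consider a finite connected multigraph with a nonempty anchor set $A$. The rotation $R_x$ has angle $\theta^*_x$, which is known for $x\in A$. We observe

$$Y_e=(\nabla\theta^*)_e+W_e \pmod{2\pi},$$

where the $W_e$ are independent with density

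$$f=1-p+pV_K,\qquad K=2\kappa .$$

This is the Langevin-with-outliers model of [2] on $\mathrm{SO}(2)$. Put $\sigma=K^{-1/2}$ and $J=\int f'^2/f$. We have

$$J\le pK,\qquad J\asymp K\min(p,\,p^2/\sigma).\tag{2.1}$$

The upper bounds follow from $f\ge pV_K$ and $f\ge1-p$. The lower bound follows from $f\le1+Cp/\sigma$.

Let $G$ be the inverse of the unweighted Laplacian restricted to the non-anchors. The edge weight in [2] is $J/2$, and $\mathrm{dist}^2$ is twice the squared angle. Hence the bound of [2] is

$$\mathrm{CRB}_x=(\mathcal L_A^\dagger)_{xx}=2G_{xx}/J .$$

**Theorem 2.1 (attainability).** *For every $\varepsilon>0$ there is $\delta>0$ with the following property. Let $p\in(0,1]$ and $\kappa\ge1$, and let the graph and anchors satisfy*

$$\kappa\log(2\kappa)\,\max_y\mathrm{CRB}_y\le\delta .\tag{2.2}$$

*Then there is an estimator whose error has a symmetric law, independent of $\theta^*$, such that*

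$$\mathbb E\,\mathrm{dist}^2(R_x,\hat R_x)\le(1+\varepsilon)\,\mathrm{CRB}_x\qquad\text{for all }x.$$

*Conversely, every estimator has $\sup_{\theta^*}\mathbb E\,\mathrm{dist}^2(R_x,\hat R_x)\ge \mathrm{CRB}_x/(1+\mathrm{CRB}_x/2)$.*

Symmetry of the error gives unbiasedness. To estimate $R_xR_y^\top$ without anchors, apply the theorem with $A=\{y\}$.

The converse is the van Trees argument. Give the unknown phases a uniform prior, and let $\Delta\in[-\pi,\pi]$ be the error at $x$. Integration by parts in the direction $G_{\cdot x}$ and Cauchy–Schwarz give

$$(G_{xx}\,\mathbb E\cos \Delta)^2\le JG_{xx}\,\mathbb E\sin^2\Delta .$$

Thus $\mathbb E\Delta^2\ge(G_{xx}/J)(1-\mathbb E\Delta^2)$, which is the claim. The upper bound is proved in Section 5.

## 3 Spin systems on the measurement graph

**Definition 1.** Let $0<\sigma\le1$ and $C_0\ge1$. Let $U$ be smooth, even and $2\pi$-periodic, with $U(0)=0$ and $c=U''(0)>0$. We call $U$ *$(\sigma,C_0)$-admissible* if the following hold.

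1. $U''\le c$, $\ |U'|\le C_0c\sigma$, $\ |U''''|\le C_0c/\sigma^2$, and for $|t|\le\pi$,
$$C_0^{-1}c\min(t^2,\sigma^2)\le U(t)\le C_0\,c\min(t^2,\sigma^2).$$
2. The kernel $(s,d)\mapsto e^{-U(s+d)-U(s-d)}$ is positive semidefinite.

Give each edge a $(\sigma,C_0)$-admissible potential $U_e$, with $c_e=U_e''(0)$. Edges between anchors are allowed. For a *twist* $b\in\mathbb R^E$, define

$$\mathcal E_b(\theta)=\sum_eU_e\big((\nabla\theta)_e+b_e\big),\qquad Z(b)=\int e^{-\mathcal E_b(\theta)}\,d\theta ,$$

where $\theta=0$ on $A$. Let $L$ be the Laplacian with weights $c_e$, restricted to the non-anchors. Put $G^c=L^{-1}$ and $\rho=\sigma^{-2}\max_yG^c_{yy}$.

**Theorem 3.1 (cost of a twist).** *For all $C_0$ and $\varepsilon>0$ there is $\delta>0$ such that, if $\rho\log(\pi/\sigma)\le\delta$, then for every twist $b$,*

$$Z(b)\le Z(0)\exp\Big(-(1-\varepsilon)\min_\theta\mathcal E_b(\theta)\Big).$$

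There is no additive error depending on the size of the graph.

**Corollary 3.2.** *Fix $C_0$ and let $\rho\log(\pi/\sigma)\to0$. Let $\theta$ have density $e^{-\mathcal E_0}/Z(0)$, with $\theta_x\in(-\pi,\pi]$. Then, uniformly in $x$,*

$$\mathbb E\theta_x^2\le(1+o(1))G^c_{xx},\qquad \mathbb E\theta_x^4=O\big((G^c_{xx})^2\big).$$

*Proof.* Let $x\notin A$, let $R=G^c_{xx}$, and let $h$ be the density of $\theta_x$. Let $Z'$ be the partition function with anchors $A\cup\{x\}$. Adding an anchor does not increase $\rho$. For $b=s\nabla G^c_{\cdot x}/R$ we have $h(s)/h(0)=Z'(b)/Z'(0)$.

Since $Z'(b)=Z'(-b)$ and $U_e''\le c_e$, Jensen's inequality gives $h(s)/h(0)\ge e^{-s^2/2R}$.

For small fixed $r>0$, admissibility gives $U_e(t)\ge(1-Cr^2)c_e\min(|t|,r\sigma)^2/2$ on $[-\pi,\pi]$. Apply Dirichlet's principle to the function $y\mapsto\min(|\theta_y|,r\sigma)$, and then Theorem 3.1. This gives

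$$h(s)/h(0)\le\exp\big(-(1-Cr^2-o(1))\min(|s|,r\sigma)^2/2R\big).$$

The region $|s|>r\sigma$ has probability at most $CR^{-1/2}e^{-r^2\sigma^2/3R}$. This is $o(R^2)$, because $\sigma^2/R\gg\log(\pi/\sigma)$. Integrate over the remaining region and let $r\to0$. ∎

## 4 The cost of a twist

Suppose a law concentrated near $\theta=0$ absorbs a small twist at too low a cost. We double the twist, at four times the cost, and then restore concentration by conditioning. We show that this multiplies the discrepancy by at least four. Since the discrepancy is bounded on a finite graph, it cannot be positive.

### 4.1 Setting

Divide all angles by $\sigma$, and multiply the $c_e$ by $\sigma^2$. The circle becomes $\mathbb R/2\ell\mathbb Z$ with $\ell=\pi/\sigma$, the bounds of Definition 1 hold with $\sigma=1$, and $\max_yG^c_{yy}=\rho$.

Constants $C$ depend only on $C_0$. We take $\varepsilon$ small in terms of $C_0$, set $\eta=\varepsilon^5$, and assume

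$$\rho\log\ell\le\varepsilon^{13}.$$

We prove Theorem 3.1 with $C\sqrt\varepsilon$ in place of $\varepsilon$.

For edge vectors write $\langle a,b\rangle=\sum_ec_ea_eb_e$ and $|a|^2=\langle a,a\rangle$, and put

$$\|a\|_*=\max\{\langle a,\nabla g\rangle:\ |g_y|\le1,\ g=0\text{ on }A\}.$$

Restrict each phase to the subgroup of order $q$, where $q$ is odd and large. Let $\Gamma$ be the resulting finite group of configurations vanishing on $A$, and let $Z_q(b)=\sum_\Gamma e^{-\mathcal E_b}$. The *cost* of a law $\nu$ on $\Gamma$ is

$$\mathcal F_b(\nu)=\mathbb E_\nu\,\mathcal E_b-H(\nu)+\log Z_q(0).$$

Its minimum over $\nu$ is $\log(Z_q(0)/Z_q(b))$. In particular, $\mathcal F_0\ge0$.

Define

$$D(t)=\min\big(\mathrm{dist}(t,2\ell\mathbb Z)^2,1\big),\qquad D_*(t)=\min\big(\mathrm{dist}(t,\ell\mathbb Z)^2,1\big).$$

Their square roots are subadditive. Fix an odd, $\ell$-periodic, 1-Lipschitz function $S$ with $|S|\le1/2$ and $S(t)=t$ for $|t|\le1/2$. Separating small arguments from the others, we get

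$$|S(s+t)-S(s)-S(t)|\le C\big(D_*(s)+D_*(t)\big),\tag{4.1}$$

$$D_*(t)+\Big|S(t)-\tfrac12\sum_{i=1}^4S(t_i)\Big|\le C\sum_{i=1}^4D(t_i)\qquad\text{if }2t\equiv\sum_{i=1}^4t_i\pmod{2\ell}.\tag{4.2}$$

A law is *localized* if, for all $y$,

$$\mathbb E D(\theta_y)\le\delta_0,\qquad|\mathbb ES(\theta_y)|\le\delta_0 .$$

Here $\delta_0=C_1\eta^2$, with $C_1$ an absolute constant fixed in Lemma 4.2. For a localized law and $\varepsilon^{3/2}\le|t|\le\ell$,

$$\mathbb E\,U_e((\nabla\theta)_e+t)-\mathbb E\,U_e((\nabla\theta)_e)\ge U_e(t)-Cc_e\eta\ge(1-\varepsilon)U_e(t).\tag{4.3}$$

### 4.2 Doubling

**Lemma 4.1.** *For every $\nu$ and $b$ there are random elements $\theta,\theta^1,\dots,\theta^4$ of $\Gamma$ such that each $\theta^i$ has law $\nu$,*

$$2\theta=\theta^1+\theta^2+\theta^3+\theta^4,\qquad\text{and}\qquad\mathcal F_{2b}(\mathrm{law}\ \theta)\le4\mathcal F_b(\nu).$$

*Proof.* Take $\theta^1,\theta^2$ independent with law $\nu$. Since $q$ is odd, we can write $\theta^1=s+d$ and $\theta^2=s-d$ uniquely in $\Gamma$. The kernel

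$$\mathcal K(x,y)=\prod_ee^{-U_e(x_e+y_e)-U_e(x_e-y_e)}$$

is positive semidefinite. Put $x_s=\nabla s+b$ and $y_d=\nabla d$. Then

$$2\mathcal F_b(\nu)-2\log Z_q(0)=-\mathbb E\log\mathcal K(x_s,y_d)-H(s,d).$$

There is a positive function $u$ on the support of $s$ such that $u(s)u(s')\mathcal K(x_s,x_{s'})$ is a coupling of two copies of $s$. To obtain it, minimize $\frac12\sum u(s)u(s')\mathcal K(x_s,x_{s'})-\mathbb E\log u(s)$. Define $v$ in the same way for $d$.

By Cauchy–Schwarz, $\sum u(s)v(d)\mathcal K(x_s,y_d)\le1$. Gibbs' inequality therefore gives

$$2\mathcal F_b(\nu)-2\log Z_q(0)\ge\mathbb E\log u(s)+\mathbb E\log v(d).$$

Under the coupling $(s,s')$, subadditivity of entropy gives

$$\begin{aligned}2\mathbb E\log u(s)&=\mathbb E\,\mathcal E_{2b}(s+s')+\mathbb E\,\mathcal E_0(s-s')-H(s,s')\\&\ge\mathcal F_{2b}(\mathrm{law}(s+s'))+\mathcal F_0(\mathrm{law}(s-s'))-2\log Z_q(0).\end{aligned}$$

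Likewise, $2\mathbb E\log v(d)\ge-2\log Z_q(0)$. Thus $\theta=s+s'$ has the required cost. Finally, draw $(\theta^3,\theta^4)$ given $s'$ from the conditional law of $(\theta^1,\theta^2)$ given $s$. ∎

### 4.3 Localization

A *decomposition* of $\nu$ is a finite mixture $\nu=\mathbb E\nu_\omega$. Its *information* is $\mathsf I=H(\nu)-\mathbb EH(\nu_\omega)$.

For an edge vector $a$ and $y\notin A$, put $n_y(a)=\sum_{e:\,e^-=y}c_ea_e^2$. Define

$$\Lambda=\varepsilon^{-2}\mathrm{diag}(n_y(a)),\qquad T=(G^c)^{1/2}\Lambda(G^c)^{1/2},$$

$$\Psi(a)=\mathrm{trace}\big(\sqrt{1+T}-1\big),\qquad\Sigma(a)=4\Psi(a)-\Psi(2a)\ge0 .$$

As a function of the vector $(n_y)$, $\Psi$ is increasing and concave, with partial derivatives at most $\rho\varepsilon^{-2}$.

Let $s_0>0$ be a small absolute constant, fixed in Step 4 below. For localized $\nu$, put

$$\mathcal B(\nu,a)=\sup_{\text{decompositions}}\Big[\sum_yn_y(a)\,\mathbb P\big(\mathbb E_{\nu_\omega}D(\theta_y)\ge s_0\big)-\mathsf I\Big].$$

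This measures how cheaply conditioning can reveal badly placed nodes. By the trivial decomposition and Markov's inequality,

$$0\le\mathcal B(\nu,a)\le C\delta_0|a|^2,\qquad\mathcal B(\nu,2a+\alpha)\le\mathcal B(\nu,3a)+C\delta_0|\alpha|^2.\tag{4.4}$$

**Lemma 4.2.** *For every law $\nu$ and edge vector $a$, there are a decomposition $\nu=\mathbb E\nu_\omega$ and centers $\bar\theta_\omega\in\Gamma$ with the following properties. Write $\nu^\circ_\omega$ for the law of $\theta-\bar\theta_\omega$ under $\nu_\omega$.*

1. *Each $\nu_\omega^\circ$ is localized.*
2. *If the phase fields $\varphi_\omega$ vanish on $A$ and lie within $3\eta$ of $\bar\theta_\omega$ at every node, then*
$$\mathsf I\le C\varepsilon\,\mathbb E\sum_ec_eD((\nabla\varphi_\omega)_e)+C\varepsilon^{-1}\Sigma(a).$$
3. *For each $\omega$, $\ \mathcal B(\nu^\circ_\omega,3a)\le C\varepsilon^{-1}\Sigma(a)$.*

*Proof.* Fix a smooth nonnegative bump supported in $[-1,1]$, with unit $L^2$ norm for arc length. Let $\Phi(t)$ be its translate by $t$ on the circle. Then, with absolute constants,

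$$\|\Phi(t)-\Phi(t')\|^2\asymp D(t-t'),\qquad\|\Phi(t)-\Phi(0)-S(t)\Phi'(0)\|\le CD(t).\tag{4.5}$$

Put $\tau=(3\|\Phi'(0)\|+1)\eta$.

Let $P=(L+\Lambda)^{-1}\Lambda$. Its entries are nonnegative and its row sums are at most one. For Hilbert-valued $F$ vanishing on $A$, define

$$Q(F)=\varepsilon|\nabla F|^2+\sum_y\mu_y\|PF(y)\|^2,\qquad v_y=\sup_F\frac{\|PF(y)\|^2}{Q(F)}\le\rho/\varepsilon .$$

Appendix A provides weights $\mu_y\ge0$ such that

$$\mu_y=\Lambda_{yy}v_y^2,\qquad\sum_y\mu_y\le C\varepsilon^{-1}\Sigma(a),\qquad\sum_yn_y(a)\|(1-P)F(y)\|^2\le\varepsilon Q(F).\tag{4.6}$$

*Choice of the decomposition.* A law has the mean field $m_y=\mathbb E\Phi(\theta_y)$. Let $\mathcal N(m)$ be the minimum of $Q(F-\Phi(0))$ over fields $F$ with $F=\Phi(0)$ on $A$ and $\|F_y-m_y\|\le\tau$ for all $y$. Choose a decomposition maximizing $\mathbb E\mathcal N(m_\omega)-\mathsf I$. It exists by compactness and Carathéodory's theorem. Comparison with the trivial decomposition gives

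$$\mathsf I\le\mathbb E\mathcal N(m_\omega).\tag{4.7}$$

Fix a component $\nu_\omega$, with mean field $m$ and minimizer $F$. Consider any further decomposition of it, with information $\mathsf I'$, mean fields $m'$ and minimizers $F'$. By maximality, $\mathbb E\mathcal N(m')-\mathcal N(m)\le\mathsf I'$. The field $\mathbb EF'$ is feasible for $m$, so first-order optimality of $F$ yields

$$\mathbb E\,Q(F'-F)\le\mathsf I'.\tag{4.8}$$

Let $\mathsf l$ be a real linear functional with $|\mathsf l(F)|\le\max_y\|F_y\|$ and $\mathsf l(F)^2\le vQ(F)$ for all $F$ vanishing on $A$. We claim that under $\nu_\omega$,

$$\mathbb P\big(\mathsf l(\Phi(\theta)-m)>2\tau+s\big)\le e^{1-s^2/v}\qquad(s>0).\tag{4.9}$$

Indeed, let $r$ be this probability, and decompose according to the event. The information is at most $r\log(e/r)$. On the event, $\mathsf l(F'-F)\ge s$. Hence (4.8) gives $rs^2/v\le r\log(e/r)$.

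*Proof of 1.* Choose at most $C\ell/\tau$ points $t$ whose images are $\tau$-dense in the range of $\Phi$. If $\|\Phi(\theta_y)-m_y\|>5\tau$, then $\Phi(\theta_y)-m_y$ has component greater than $3\tau$ along one of the directions $\Phi(t)-m_y$. By (4.9) with $v=\rho/\varepsilon$, this has probability at most

$$C\ell\tau^{-1}e^{-\tau^2\varepsilon/\rho}\le\tau^2 .$$

So some $t_0$ satisfies $\mathbb ED(\theta_y-t_0)\le C\tau^2$. Let $\bar\theta_y$ be $t_0+\mathbb ES(\theta_y-t_0)$, rounded to the grid. By (4.1), this gives part 1 for large $q$, with an absolute constant $C_1$.

*Proof of 2.* By (4.5), $\|m_y-\Phi(\bar\theta_y)\|\le C\delta_0\le\eta$. Hence $\Phi(\varphi_\omega)$ is feasible for $m_\omega$. Insert it in (4.7), and use (4.5) and (4.6).

*Proof of 3.* Suppose a component of a further decomposition has $\mathbb ED(\theta_y-\bar\theta_y)\ge s_0$. By (4.5), $1-\langle m'_y,\Phi(\bar\theta_y)\rangle\ge s_0/C$. Hence $\|m'_y-m_y\|\ge s_1$ for an absolute $s_1>0$.

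The fields $m'-m$ and $F'-F$ differ by at most $2\tau$ at each node. Therefore

$$\|(1-P)(F'-F)(y)\|\ge s_1/4\qquad\text{or}\qquad\|P(m'-m)(y)\|\ge s_1/2 .$$

By (4.6) and (4.8), the expected $n(3a)$-weight of the nodes of the first kind is at most $C\varepsilon\mathsf I'\le\mathsf I'$.

For the second kind, $P(m'-m)(y)$ is a conditional mean of $X=P(\Phi(\theta)-m)(y)$. Since $\|X\|\le2$, Jensen's inequality bounds the probability in question by $C\,\mathbb P(\|X\|>s_1/4)$. The vector $X$ is a signed mixture of the $\Phi(t)$ of total mass at most 2, so

$$\|X\|^2\le2\sup_t|\langle X,\Phi(t)\rangle| .$$

A net of $C\ell$ points and (4.9) give

$$\mathbb P(\|X\|>s_1/4)\le C\ell e^{-1/(Cv_y)}\le Cv_y^2,$$

because $v_y\log\ell\le\varepsilon^{12}$. Sum over $y$ using (4.6). ∎

### 4.4 A maximum principle

**Proposition 4.3.** *For every localized $\nu$, every $b$ with $\max_e|b_e|\le\sqrt\varepsilon$, and every $a$,*

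$$\mathcal W(\nu,b,a):=\langle a,b\rangle-\tfrac12|a|^2-\eta\|a\|_*-\varepsilon^{-1}\mathcal B(\nu,a)-\varepsilon^{-3}\Psi(a)-(1+\sqrt\varepsilon)\mathcal F_b(\nu)\le0 .$$

*Proof.* On a fixed finite graph, $\mathcal W$ is bounded above. So it suffices to construct, from any triple, a random triple of the same kind with $\mathbb E\mathcal W\ge4\mathcal W(\nu,b,a)$.

*Step 1: reduction to small entries.* If $|b_e|>\varepsilon^{3/2}$, set $a_e=b_e=0$. The first three terms decrease by at most $c_e(|b_e|+2\eta)^2/2$. Neither $\mathcal B$ nor $\Psi$ increases. By (4.3), the last term increases by at least $(1+\sqrt\varepsilon)(1-C\varepsilon)c_eb_e^2/2$. So $\mathcal W$ does not decrease.

Next, truncate every $a_e$ to $[-2\varepsilon^{3/2},2\varepsilon^{3/2}]$. This does not decrease $\mathcal W$ either, since $\varepsilon^{3/2}\ge2\eta$. We may thus assume

$$|b_e|\le\varepsilon^{3/2},\qquad|a_e|\le2\varepsilon^{3/2}.$$

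*Step 2: the new laws and twists.* Take $\theta,\theta^1,\dots,\theta^4$ from Lemma 4.1. Apply Lemma 4.2 to the law of $\theta$ and to $a$. Draw the label $\omega$ conditionally on $\theta$ alone.

Let $t_\omega\in(-\ell,\ell]^E$ represent $2b+\nabla\bar\theta_\omega$. Write $t_\omega=b_\omega+\zeta_\omega$, where $b_\omega$ keeps the entries of absolute value at most $\sqrt\varepsilon$ and $\zeta_\omega$ keeps the others. Put $\mathcal D=\mathbb E\sum_ec_eD(\zeta_e)$. Decomposing raises the average cost by $\mathsf I$. Removing $\zeta$ lowers it, by (4.3). Thus

$$\mathbb E\,\mathcal F_{b_\omega}(\nu^\circ_\omega)\le4\mathcal F_b(\nu)+\mathsf I-\mathcal D/(2C_0).\tag{4.10}$$

*Step 3: the new test vectors.* For real fields $g_\omega$ vanishing on $A$ and bounded by $\eta$, put

$$x_\omega=b_\omega-2b-\nabla g_\omega,\qquad\alpha_\omega=x_\omega-\mathbb Ex,\qquad a_\omega=2a+\alpha_\omega,\qquad\mathcal V=\mathbb E|\alpha|^2 .$$

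Choose the $g_\omega$ to minimize $\mathcal V/2+\langle2a,\mathbb Ex\rangle$. First-order optimality gives $\langle a_\omega,\nabla g_\omega\rangle=\eta\|a_\omega\|_*$. Hence

$$\mathbb E\big[\langle a_\omega,b_\omega\rangle-\tfrac12|a_\omega|^2-\eta\|a_\omega\|_*\big]=4\langle a,b\rangle-2|a|^2+\langle2a,\mathbb Ex\rangle+\tfrac12\mathcal V.\tag{4.11}$$

*Step 4: the mean $\mathbb Ex$.* By (4.1), (4.2) and the localization of $\nu$ and $\nu^\circ_\omega$, both $\mathbb ED_*(\bar\theta_y)$ and $\mathbb ES(\bar\theta_y)$ are $O(\eta^2)$. So for $|r|\le2\eta$,

$$\mathbb ES(\bar\theta_y-g_y-r)=-\mathbb Eg_y-r+O(\eta^2).$$

By continuity, there is a deterministic field $r$, bounded by $2\eta$ and vanishing on $A$, such that $\varphi_\omega=\bar\theta_\omega-g_\omega-r$ satisfies $\mathbb ES(\varphi_y)=0$ for all $y$. Put $z=\mathbb Ex-\nabla r$. Then

$$\nabla\varphi\equiv\alpha+z+\zeta\pmod{2\ell},\qquad|\alpha_e+z_e|\le2\sqrt\varepsilon .\tag{4.12}$$

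Call $y$ *bad* if $\mathrm{dist}(\varphi_y,\ell\mathbb Z)>1/4$. This has probability $p_y=O(\eta^2)$, and anchors are never bad. If $e^-$ is not bad and $\zeta_e=0$, then $(\nabla S(\varphi))_e=\alpha_e+z_e$. So in all cases,

$$\big|(\nabla S(\varphi))_e-\alpha_e-z_e\big|\le2|\alpha_e+z_e|\,\mathbf 1_{\{e^-\text{ bad}\}}+C\sqrt{D(\zeta_e)} .$$

Both $\nabla S(\varphi)$ and $\alpha$ have mean zero. Taking expectations and absorbing the term $2p_{e^-}|z_e|$ gives

$$|z_e|\le4\sqrt{p_{e^-}\,\mathbb E\alpha_e^2}+C\,\mathbb E\sqrt{D(\zeta_e)} .\tag{4.13}$$

In particular, $|z|^2\le C(\mathcal V+\mathcal D)$. By (4.12) and part 2 of Lemma 4.2,

$$\mathsf I\le C\varepsilon(\mathcal V+\mathcal D)+C\varepsilon^{-1}\Sigma(a).\tag{4.14}$$

If $y$ is bad, then (4.2) gives

$$\tfrac1{25}\le D_*(\bar\theta_y)\le2\delta_0+C\sum_i\mathbb E[D(\theta^i_y)\mid\omega],$$

with $C$ absolute. We fix $s_0$ so that one of these four conditional means must then be at least $s_0$. The label $\omega$ decomposes the law of each $\theta^i$, with information at most $\mathsf I$ by data processing. Therefore

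$$\sum_yn_y(a)p_y\le4\big(\mathcal B(\nu,a)+\mathsf I\big).$$

Step 1 gives $|a_e|\sqrt{D(\zeta_e)}\le2\varepsilon D(\zeta_e)$. Using (4.13) and Cauchy–Schwarz, we obtain

$$\langle2a,\mathbb Ex\rangle\ge-4\eta\|a\|_*-\tfrac18\mathcal V-C\big(\mathcal B(\nu,a)+\mathsf I\big)-C\varepsilon\mathcal D.\tag{4.15}$$

*Step 5: summing up.* By (4.4) and part 3 of Lemma 4.2,

$$\mathbb E\mathcal B(\nu_\omega^\circ,a_\omega)\le C\varepsilon^{-1}\Sigma(a)+C\delta_0\mathcal V.$$

Since $\mathbb En_y(a_\omega)=4n_y(a)+\mathbb En_y(\alpha)$, concavity gives

$$\mathbb E\Psi(a_\omega)\le4\Psi(a)-\Sigma(a)+\rho\varepsilon^{-2}\mathcal V.$$

Combine these with (4.10), (4.11), (4.14) and (4.15):

$$\begin{aligned}\mathbb E\mathcal W(\nu^\circ_\omega,b_\omega,a_\omega)-4\mathcal W(\nu,b,a)\ge{}&\big(\tfrac38-C\varepsilon\big)\mathcal V+\big(\tfrac1{2C_0}-C\varepsilon\big)\mathcal D\\&+(4\varepsilon^{-1}-C)\mathcal B(\nu,a)+(\varepsilon^{-3}-C\varepsilon^{-2})\Sigma(a).\end{aligned}$$

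Every term on the right is nonnegative. ∎

### 4.5 Proof of Theorem 3.1

Adding a gradient to $b$ does not change $Z(b)$, so we may assume that $\theta=0$ minimizes $\mathcal E_b$. Let $\nu$ minimize $\mathcal F_b$, and apply Lemma 4.2 with $a=0$. Split $b+\nabla\bar\theta_\omega$ as $b_\omega+\zeta_\omega$, as in Step 2. By (4.3),

$$\mathcal F_b(\nu)+\mathsf I\ge\mathbb E\Big[\mathcal F_{b_\omega}(\nu_\omega^\circ)+(1-\varepsilon)\sum_eU_e(\zeta_e)\Big].$$

Let $g_\omega$ minimize $|b_\omega-\nabla g|$ among fields bounded by $\eta$ and vanishing on $A$. The residual $a_\omega=b_\omega-\nabla g_\omega$ satisfies $\langle a_\omega,\nabla g_\omega\rangle=\eta\|a_\omega\|_*$. Proposition 4.3, together with (4.4) and $\Psi(a)\le\rho\varepsilon^{-2}|a|^2$, gives

$$\mathcal F_{b_\omega}(\nu^\circ_\omega)\ge(1-C\sqrt\varepsilon)\,|a_\omega|^2/2 .$$

Put $\varphi_\omega=\bar\theta_\omega-g_\omega$. Treating the edges with $\zeta_e\ne0$ separately, we get

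$$\mathcal E_b(\varphi_\omega)\le|a_\omega|^2/2+(1+\varepsilon)\sum_eU_e(\zeta_e).$$

Moreover,

$$\sum_ec_eD((\nabla\varphi_\omega)_e)\le C\big(\mathcal E_b(\varphi_\omega)+\mathcal E_b(0)\big)\le C\mathcal E_b(\varphi_\omega),$$

so $\mathsf I\le C\varepsilon\,\mathbb E\,\mathcal E_b(\varphi_\omega)$. Altogether,

$$\log\frac{Z_q(0)}{Z_q(b)}=\mathcal F_b(\nu)\ge(1-C\sqrt\varepsilon)\min_\theta\mathcal E_b(\theta).$$

Let $q\to\infty$. ∎

## 5 Estimators that attain the Cramér–Rao bound

### 5.1 Turning the error into a spin system

For $0\le\gamma\le K$ there is a symmetric probability measure $\pi_\gamma$ with $V_K*\pi_\gamma=V_\gamma$ (compare [13]). To see this for $\gamma>0$, run a planar Brownian motion from radius $\gamma$ until the time $T$ at which it hits radius $K$, and let $\Theta$ be its change of angle. The function $I_n(r)e^{in\phi}$ solves $\Delta u=u$, so $\mathbb Ee^{in\Theta-T/2}=I_n(\gamma)/I_n(K)$. Take for $\pi_\gamma$ the law of $\Theta$ tilted by $e^{-T/2}$. For $\gamma=0$, take the uniform law.

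Choose $\beta\in(0,1/2]$ and $\lambda>0$. Put $\gamma=\beta K$, $k=1+\lambda V_\gamma$ and $k_t=k(\cdot-t)$. For $|t|\le\pi$,

$$kk_t=1+\lambda V_\gamma+\lambda V_\gamma(\cdot-t)+m_tV_{2\gamma\cos(t/2)}(\cdot-t/2),\qquad m_t=\lambda^2\frac{I_0(2\gamma\cos(t/2))}{I_0(\gamma)^2}.$$

Its integral is $(k*k)(t)=1+M_t$, where $M_t=2\lambda+m_t\le M_0$. Assume that

$$M_0/(1+M_0)\le p.\tag{5.1}$$

Then $kk_t/(1+M_t)=f*\Pi_t$ for the probability measure

$$\Pi_t=\frac{\lambda\pi_\gamma+\lambda\pi_\gamma(\cdot-t)+m_t\,\pi_{2\gamma\cos(t/2)}(\cdot-t/2)}{p(1+M_t)}+\Big(1-\frac{M_t}{p(1+M_t)}\Big)\mathrm{Unif}.\tag{5.2}$$

Put

$$U(t)=\log\frac{1+M_0}{1+M_t},\qquad c=U''(0)=\frac{\lambda^2\|V_\gamma'\|_2^2}{1+M_0}.$$

By Appendix B, $U$ is $(\sigma,C_0)$-admissible, with $C_0$ depending only on $\beta$ and an upper bound for $M_0$. Use $U$ on every edge. The estimator is defined as follows.

1. Draw $\theta'$ with density proportional to $e^{-\mathcal E_0}$, independently of the data.
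2. Given $\theta'$, draw independent $X'_e\sim\Pi_{(\nabla\theta')_e}$.
3. Draw $\tilde\theta$, equal to $\theta^*$ on $A$, with density proportional to $\prod_ek\big(Y_e+X_e'-(\nabla\tilde\theta)_e\big)$.
4. Output $\hat\theta_x=\arg\mathbb E[e^{i\tilde\theta_x}\mid Y]$, or a uniform angle if this mean is zero.

Put $X=W+X'$ and $\theta=\tilde\theta-\theta^*$. The pair $(\theta',X)$ has density proportional to

$$\prod_ek(X_e)\,k\big(X_e-(\nabla\theta')_e\big).\tag{5.3}$$

Step 3 draws $\theta$ from the conditional law of $\theta'$ given $X$. So $(\theta,X)$ also has density (5.3). In particular, $\theta$ is exactly the spin system of Corollary 3.2. The error $\Delta_x=\hat\theta_x-\theta_x^*\in[-\pi,\pi]$ is an odd function of $W$, apart from the uniform draw.

**Lemma 5.1 (linearization).** *Fix $\beta$ and a bound on $M_0$, assume (5.1), and let $\rho\log(\pi/\sigma)\to0$. Put*

$$\xi=-k'/k,\qquad\phi_e(w)=\frac{\mathbb E\,\xi(w+X'_e)}{2c},\qquad j=\nabla G_{\cdot x}.$$

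*Then, uniformly in $x$ and $e$,*

$$\mathbb E\Big(\Delta_x-\sum_ej_e\phi_e(W_e)\Big)^2=o(G_{xx}/c),\qquad\mathbb E\Delta_x^4=O(G_{xx}^2/c^2),\qquad\mathbb E\phi_e(W_e)^2\le\frac{1+o(1)}{4c}.$$

*Proof.* Let $R=G_{xx}/c$ and $u=j/c$, so that $c\sum_eu_e^2=R$. Define

$$T_0=\sum_eu_e\,\xi(X_e),\qquad T_1=\sum_eu_e\,\xi\big((\nabla\theta)_e-X_e\big).$$

Up to sign, $T_1$ is the score of (5.3) for shifting $\theta$ along $G_{\cdot x}/c$. Similarly, $T_0$ is the score for the same shift accompanied by a shift of $X$ along $u$. Integration by parts gives

$$\mathbb E[T_1\mid X]=0,\qquad\mathbb E[T_i\sin\theta_x]=R\,\mathbb E\cos\theta_x,\qquad\mathbb ET_i^2=\sum_eu_e^2\,\mathbb E\xi'(X_e).$$

For $T_1$, the last identity also uses the symmetry $X_e\mapsto(\nabla\theta)_e-X_e$.

Given $(\nabla\theta)_e=t$, we have

$$\mathbb E[\xi(X_e)^2\mid t]=\frac{\int k'^2k_t/k}{1+M_t},\qquad\mathbb E[\xi'(X_e)\mid t]=\frac{\int k'^2k_t/k+\int k'k_t'}{1+M_t}.$$

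Here $\int k'k'_t\le\int k'^2$. Also, since $k\ge\lambda V_\gamma$,

$$\Big|\int k'^2\,\frac{k_t-k}k\Big|\le\lambda^2\,\|V_\gamma'^2/V_\gamma\|_2\,\|V_\gamma(\cdot-t)-V_\gamma\|_2\le Cc\min(|t|/\sigma,1).$$

By Corollary 3.2, $t/\sigma\to0$ in probability. Hence

$$\mathbb E\xi(X_e)^2\le(1+o(1))c,\qquad\mathbb E\xi'(X_e)\le(2+o(1))c .$$

The first bound and Jensen's inequality give the last claim of the lemma. The second bound, $\mathbb ET_0T_1=0$ and Corollary 3.2 give

$$\mathbb E\big(\sin\theta_x-\tfrac12(T_0+T_1)\big)^2\le R-2R+R+o(R)=o(R).$$

Now condition on $W$. We have $\mathbb E[T_1\mid W]=0$ and $\frac12\mathbb E[T_0\mid W]=\sum_ej_e\phi_e(W_e)$. The variable $v=\mathbb E[e^{i\theta_x}\mid W]$ satisfies $\mathbb E|v-1|^4\le\mathbb E\theta_x^4=O(R^2)$. Since $|\Delta_x-\operatorname{Im}v|\le C|v-1|^2$, the first two claims follow. ∎

The $\phi_e(W_e)$ are independent, and they are centered because $\phi_e$ is odd. Also $\sum_ej_e^2=G_{xx}$.

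### 5.2 Proof of Theorem 2.1

It suffices to consider a sequence of instances in which the left side of (2.2) tends to zero, and to achieve the ratio $1+O(\varepsilon)$ along a subsequence. Whenever $c/J$ is bounded below, (2.2) gives $\rho\log(\pi/\sigma)\to0$, so Lemma 5.1 applies.

*Case 1: $p/\sigma\to\infty$.* Take $\beta=1/2$. Choose $\lambda$ so that $M_0/(1+M_0)=p':=\min(p,1-\varepsilon)$. Since $m_0\asymp\lambda^2/\sigma$ and $M_0\gg\sigma$, we have $\lambda=o(m_0)$. Moreover,

$$4\lambda^2V_\gamma'(z)^2=m_0K^2\sin^2(z)\,V_K(z),$$

and $K\to\infty$. By (2.1),

$$4c=(1+o(1))\,p'K\ge(1-\varepsilon-o(1))J.$$

Lemma 5.1 gives $\mathbb E\Delta_x^2\le(1+O(\varepsilon))G_{xx}/J$, as required.

*Case 2: $p/\sigma$ is bounded.* We combine several of the estimators. Pass to a subsequence along which $p$, $p/\sigma$ and $K\in[2,\infty]$ converge. Then $f$ is bounded above and away from zero, and $J\asymp p^2\sigma^{-3}$.

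Take $\lambda=\alpha p$, with $\alpha$ small and fixed. Then (5.1) holds, $c\asymp\alpha^2J$, and

$$\lambda V_\gamma=O(\alpha),\qquad M_t=O(\alpha),\qquad m_t=O(\alpha\lambda).$$

The uniform part of (5.2) contributes nothing to $\phi_e$, because $\xi$ is odd. Also $\xi=-\lambda V_\gamma'(1+O(\alpha))$, and $(\nabla\theta')_e/\sigma\to0$ in probability. Therefore

$$\|\phi_e-\chi_\beta\|_2\le\frac{C_\beta\,\alpha+o(1)}{\sqrt J},\qquad\text{where}\quad\chi_\beta=-\frac{V'_{\beta K}*\pi_{\beta K}}{p\,\|V'_{\beta K}\|_2^2}.\tag{5.4}$$

We claim that the limits of the $\chi_\beta$, suitably scaled, span a dense subspace of the odd square-integrable functions.

- Suppose $K$ has a finite limit, which we also call $K$. The $n$th sine coefficient of the limit of $p\chi_\beta$ is proportional to $nI_n(\beta K)^2/I_n(K)$. It has order $\beta^{2n}$ as $\beta\to0$, and is at most $n\beta^{2n}I_n(K)$. So an odd function orthogonal to all these limits has no first nonzero coefficient, and it vanishes.
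- Suppose $K\to\infty$, and use the variable $s=z/\sigma$. Then $\pi_{\beta K}$ converges to $\mathcal N(0,1/\beta-1)$. After scaling, $\chi_\beta$ converges in $L^2(\mathbb R)$ to $s\,e^{-s^2/(4/\beta-2)}$. An odd function orthogonal to all of these vanishes, by uniqueness of the Laplace transform.

The efficient influence function $\phi^*=-f'/(Jf)$ is odd and converges under the same scaling. Hence there are fixed $\beta_1,\dots,\beta_n$ and bounded coefficients $d_i$ with

$$\Big\|\sum_id_i\chi_{\beta_i}-\phi^*\Big\|_{L^2(f)}\le\varepsilon/\sqrt J .$$

Since $-\int\chi_\beta f'=1=-\int\phi^*f'$, Cauchy–Schwarz gives $|\sum_id_i-1|\le\varepsilon$. Rescale so that $\sum_id_i=1$. The approximation error remains $O(\varepsilon)/\sqrt J$.

Let $\hat\theta^{(i)}$ be the estimator with parameter $\beta_i$, and output

$$\hat\theta_x=\hat\theta^{(1)}_x+\sum_id_i\sin\big(\hat\theta_x^{(i)}-\hat\theta_x^{(1)}\big).$$

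Its error is symmetric, and equals $\sum_id_i\Delta_x^{(i)}+O\big(\sum_i(\Delta_x^{(i)})^2\big)$. Choose $\alpha$ small after the $\beta_i$ and the bound on the $d_i$. By Lemma 5.1 and (5.4), the error is then within $O(\varepsilon)\sqrt{G_{xx}/J}$, in $L^2$, of $\sum_ej_e\phi^*(W_e)$. This sum has variance $G_{xx}/J$. ∎

## 6 Comments and consequences

### 6.1 The condition cannot be weakened in general

Take the complete graph with one anchor, and let $p\le\sigma$. Put $n=Np^2\sqrt\kappa$. By (2.1), $\kappa\,\mathrm{CRB}_x\asymp1/n$, so (2.2) asks that $n$ be a large multiple of $\log\kappa$.

Suppose all phases but one are known, and that this one is uniform. Each incident measurement carries at most $\int f^2-1\le Cp^2\sqrt\kappa$ nats of information about it. By Shannon's lower bound, its mean squared error is at least $C^{-1}e^{-Cn}$. If $1\le n\le(\log\kappa)/(2C)$, this is at least of order $\kappa^{-1/2}$, while the CRB is $O(1/\kappa)$. So both factors in $\kappa\log(2\kappa)$ are needed.

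### 6.2 Efficiency survives far below the eigenvector threshold

By (2.1), condition (2.2) says that

$$\min(p,\,p^2\sqrt\kappa)\gg\log(2\kappa)\,\max_yG_{yy}.$$

On the complete graph with $\kappa=N^2$, it holds once $p\gg(\log N)/N$. For fixed $p$ and $\kappa$, it says only that the largest CRB tends to zero. By the converse in Theorem 2.1, that is also necessary for consistent estimation at all nodes.

### 6.3 Spin systems

Theorem 3.1 allows arbitrary edge weights. It covers the ordinary potentials $c_e(1-\cos t)$, with $\sigma=1$. It also covers narrow wells of the kind used in Section 5, whose depth exceeds their first Fourier coefficient by a factor of order $1/\sigma$. For these, order is governed by the depth, up to the factor $\log(\pi/\sigma)$. This is why the estimator succeeds below the eigenvector threshold.

## 7 Conclusions and perspectives

For planar rotations with Langevin noise and outliers, the bound of [2] is the asymptotic minimax risk on every graph that satisfies (2.2). The number of nodes plays no role in this condition.

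Two questions remain open. First, our estimators are explicit integrals, but we do not know how to evaluate them in polynomial time, and we prove nothing about maximum likelihood. Second, we do not obtain the corresponding result for $\mathrm{SO}(n)$ with $n\ge3$. Commutativity is used both in Lemma 4.1 and when noise is added in Section 5.1.

## Appendix A. Choice of the weights $\mu$

We prove (4.6). Write $B=(G^c)^{1/2}$. Then

$$PB=BT(1+T)^{-1},\qquad(1-P)B=B(1+T)^{-1}.$$

Since $T(1+T)^{-2}\preceq1$, we get $\sum_y\Lambda_{yy}\|(1-P)F(y)\|^2\le|\nabla F|^2$. This gives the last claim of (4.6).

Each $v_y$ depends continuously on $\mu\ge0$ and lies in $[0,1]$. Brouwer's theorem gives $\mu$ with $\mu_y=\Lambda_{yy}v_y^2$.

For $i\ge0$, let $\Lambda_i$ be the restriction of $\Lambda$ to $Y_i=\{y:2^{-i-1}<v_y\le2^{-i}\}$. As a matrix, $Q\succeq\varepsilon L+4^{-i-1}P^\top\Lambda_iP$. With $M_i=BP^\top\Lambda_iPB$, it follows that

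$$\sum_{y\in Y_i}\Lambda_{yy}v_y=\mathrm{trace}\big(Q^{-1}P^\top\Lambda_iP\big)\le\mathrm{trace}\big(M_i(\varepsilon+4^{-i-1}M_i)^{-1}\big).$$

Moreover, $M_i\preceq T^3(1+T)^{-2}$. Let $x$ range over the eigenvalues of $T$, and put $m=x^3/(1+x)^2$. By monotonicity of eigenvalues,

$$\sum_y\mu_y\le\sum_x\sum_{i\ge0}\frac{2^{-i}m}{\varepsilon+4^{-i-1}m}\le\frac C\varepsilon\sum_x\min(m,\sqrt m)\le\frac C\varepsilon\sum_x\min(x^2,\sqrt x).$$

Finally, $\Sigma(a)=\sum_x\big(4\sqrt{1+x}-\sqrt{1+4x}-3\big)$. The summand is positive for $x>0$. It is asymptotic to $3x^2/2$ at zero and to $2\sqrt x$ at infinity. Hence it is at least $\min(x^2,\sqrt x)/C$. ∎

## Appendix B. Admissibility of the potentials of Section 5

Constants here depend on $\beta$ and on the bound for $M_0$. Write $m_t=m_0e^{-u(t)}$, and let $r=I_1/I_0$. The function $r$ is increasing and $r(s)/s$ is decreasing. On $[0,\pi]$,

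$$u'(t)=\gamma\sin(t/2)\,r\big(2\gamma\cos(t/2)\big).$$

Consequently,

$$u''\le u''(0)=\gamma r(2\gamma)/2\asymp\sigma^{-2},\qquad u(t)\ge u''(0)(1-\cos t).$$

Thus $U\asymp m_0(1-e^{-u})\asymp m_0\min(t^2/\sigma^2,1)$ and $c\asymp m_0/\sigma^2$.

The function $e^{-u}$ is the normalized autocorrelation of $V_\gamma$, so its $n$th derivative is $O(\sigma^{-n})$ for $n\le4$. This gives the bounds on $U'$ and $U''''$. With $y=m_t/(1+M_t)$, which is largest at $t=0$,

$$U''=yu''-y(1-y)u'^2\le U''(0).$$

It remains to check positive semidefiniteness. The Fourier coefficients $\hat V_\gamma(n)$ are positive, and

$$k(s+d)k(s-d)=1+2\lambda\sum_{n\in\mathbb Z}\hat V_\gamma(n)\cos(ns)\cos(nd)+\lambda^2I_0(\gamma)^{-2}e^{2\gamma\cos s\cos d}.$$

Expanding the exponential writes this as $\sum_nh_n(s)h_n(d)$ with real functions $h_n$. Convolve this identity with itself on the two-dimensional torus:

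$$(k*k)(s+d)\,(k*k)(s-d)=\sum_{n,n'}(h_n*h_{n'})(s)\,(h_n*h_{n'})(d).$$

The left side is a positive multiple of $e^{-U(s+d)-U(s-d)}$. ∎

## References

1. E. Abbe, L. Massoulié, A. Montanari, A. Sly and N. Srivastava. Group synchronization on grids. arXiv:1706.08561.
2. N. Boumal, A. Singer, P.-A. Absil and V. D. Blondel. Cramér–Rao bounds for synchronization of rotations. *Information and Inference* 3 (2014), 1–39.
3. R. Burioni, D. Cassi and A. Vezzani. Inverse Mermin–Wagner theorem for classical spin models on graphs. *Phys. Rev. E* 60 (1999), 1500.
4. P. Dario and C. Garban. Phase transitions for the XY model in non-uniformly elliptic and Poisson–Voronoi environments. *Comm. Math. Phys.* (2025).
5. M. Disertori and M. Mihailescu. Asymptotic long-range order for the XY-model on random geometric graphs. arXiv:2609.02618.
6. P. Easo, F. Severo and V. Tassion. Counting minimal cutsets and $p_c<1$. arXiv:2412.04539.
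7. R. Eldan. Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation. *Probab. Theory Related Fields* 176 (2020).
8. J. Feydy, T. Séjourné, F.-X. Vialard, S. Amari, A. Trouvé and G. Peyré. Interpolating between optimal transport and MMD using Sinkhorn divergences. arXiv:1810.08278.
9. C. Gao and A. Y. Zhang. Exact minimax estimation for phase synchronization. arXiv:2010.04345.
10. C. Garban and T. Spencer. Continuous symmetry breaking along the Nishimori line. arXiv:2109.01617.
11. J. Ginibre. General formulation of Griffiths' inequalities. *Comm. Math. Phys.* 16 (1970).
12. W. T. Gowers, B. Green, F. Manners and T. Tao. On a conjecture of Marton. *Ann. of Math.* 201 (2025).
13. P. Hartman and G. S. Watson. "Normal" distribution functions on spheres and the modified Bessel functions. *Ann. Probab.* 2 (1974).
14. A. Perry, A. S. Wein, A. S. Bandeira and A. Moitra. Message-passing algorithms for synchronization problems over compact groups. *Comm. Pure Appl. Math.* 71 (2018).
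15. O. Regev and N. Stephens-Davidowitz. An inequality for Gaussians on lattices. arXiv:1502.04796.
16. A. Singer. Angular synchronization by eigenvectors and semidefinite programming. *Appl. Comput. Harmon. Anal.* 30 (2011), 20–36.
17. A. Y. Zhang. Exact minimax optimality of spectral methods in phase synchronization and orthogonal group synchronization. arXiv:2209.04962.
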